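\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ha}{{\rm Harm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Elementary proofs for spherical designs of harmonic index $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bannai, Okuda and Tagami gave a construction of spherical designs of harmonic
index $t$ and a Fisher type lower bound on their size. We derive both theorems
in a few lines from the single fact that the Gegenbauer polynomial defines a
harmonic polynomial. We also replace their Groebner basis classification of
the smallest harmonic index $4$-designs on $S^2$ by linear algebra that can be
checked by hand. Finally, we show that the lower bound is never attained on
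$S^{n-1}$ when $n\ge3$ and $t\ge4$ is even.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $n\ge2$ and $t\ge1$, and write $S^{n-1}$ for the unit sphere of
$\R^n$. Following Delsarte--Goethals--Seidel \cite{DGS}, a finite nonempty set
$X\subset S^{n-1}$ is a \textit{spherical $t$-design} if every polynomial of
degree at most $t$ has the same mean on $X$ as on the sphere. Let
$\ha_t(\R^n)$ be the space of real homogeneous polynomials of degree $t$
annihilated by the Laplacian $\triangle$. Bannai--Okuda--Tagami \cite{BOT}
studied the following weaker notion.

\begin{defi}
A finite nonempty set $X\subset S^{n-1}$ is a \textit{harmonic index
$t$-design} if every element of $\ha_t(\R^n)$ has sum zero on $X$.
\end{defi}

We keep the notation of \cite{BOT}. Thus $A(n,t)$ is the least size of such a
design, and $I(X)$ is the set of inner products of distinct points of $X$. For
$n\ge3$, the Gegenbauer polynomial $Q(s)=Q_{n,t}(s)$ is a constant multiple of
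the coefficient of $z^t$ in $(1-2sz+z^2)^{-(n-2)/2}$. For $n=2$, it is a
constant multiple of $\cos(t\arccos s)$. The constant is fixed by
\[
Q(1)=\binom{n+t-1}{t}-\binom{n+t-3}{t-2}>0 .
\]
The roots of $Q$ are simple and lie in $(-1,1)$.

Our first aim is to simplify the proofs of the two main theorems of
\cite{BOT}. Main theorem I is a construction.

\begin{theo}\label{const}
If $X\subset S^{n-2}$ is a spherical $t$-design and $Q_{n,t}(r)=0$, then
\[
X'=\bigl\{\bigl(r,\sqrt{1-r^2}\,y\bigr)\bigm| y\in X\bigr\}
\]
is a harmonic index $t$-design on $S^{n-1}$.
\end{theo}

Main theorem II is a Fisher type inequality.

\begin{theo}\label{linear}
Put $c_{n,t}=-\min_{[-1,1]}Q_{n,t}$. Every harmonic index $t$-design
$X\subset S^{n-1}$ satisfies
\begin{equation}\label{fis}
|X|\ge 1+\frac{Q_{n,t}(1)}{c_{n,t}},
\end{equation}
with equality exactly when $Q_{n,t}(a)=-c_{n,t}$ for all $a\in I(X)$.
\end{theo}

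The original proofs are not long, but they rest on the structure theory of
spherical harmonics. Theorem \ref{const} is checked in \cite{BOT} on an
explicit basis of $\ha_t(\R^n)$, built from the polynomials $Q_{n+2j,t-j}$ and
from bases in dimension $n-1$. So one has to know that all these functions are
harmonic and that they span. Theorem \ref{linear} is obtained from the
addition formula by evaluating a double sum in two ways, and the later
treatments \cite{ZBBKY,W} also use this linear programming method. The proofs
below need no basis, orthogonality relation, reproducing kernel or addition
formula. Their ingredients are classical, and are credited in
Remark \ref{credit}.

The longest proof in \cite{BOT} concerns the first case in which these two
theorems leave a gap. Since $Q_{3,4}$ is a multiple of $35s^4-30s^2+3$, its
positive roots $r_\pm$ satisfy $r_\pm^2=(15\pm2\sqrt{30})/35$. Let
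$X_0^\pm\subset S^2$ be a regular pentagon in the plane $x_1=r_\pm$.

\begin{theo}\label{unique}
We have $A(3,4)=5$. Up to orthogonal transformations and replacement of points
by their antipodes, $X_0^+$ and $X_0^-$ are the only harmonic index
$4$-designs of five points on $S^2$.
\end{theo}

In \cite{BOT} this requires two Groebner basis computations in Magma, one of
which fills an appendix, followed by a count of $1536$ solutions. Here the
lower bound is a dimension count, and the classification comes down to
intersecting a line with a parabola. We know of no earlier proof without a
computer.

A design attaining \eqref{fis} is called \textit{tight}. Tight designs exist
for $t=2$, and for $n=2$ with $t$ even \cite{BOT}. For $n\ge3$ and $t=4$, the
possible dimensions were restricted in \cite{BOT}, partly by computer search.
Okuda--Yu \cite{OY} excluded the remaining ones by a bound coming from
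semidefinite programming. Zhu--Bannai--Bannai--Kim--Yu \cite{ZBBKY} excluded
$t=6,8$, and each larger even $t$ for sufficiently large $n$. A short argument
gives all these nonexistence results, together with the remaining cases, which
we have not found in the literature.

\begin{theo}\label{notight}
If $n\ge3$ and $t\ge4$ is even, then no harmonic index $t$-design on $S^{n-1}$
is tight.
\end{theo}

Section \ref{proof} contains the complete proofs of the main theorems I and
II. Theorem \ref{unique} is proved in Section \ref{comp}, and Theorem
\ref{notight} in Section \ref{tight}.

\section{Proofs of Main Theorems I and II}\label{proof}
For $e\in S^{n-1}$, put $Z_e(x)=|x|^t\,Q(\la e,x\ra/|x|)$. Both proofs start
from the fact that
\[
Z_e\in\ha_t(\R^n).
\]
This is immediate from the definition of $Q$. For $n\ge3$, $Z_e$ is a multiple
of the degree $t$ part of the Taylor series at $0$ of the harmonic function
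$|x-e|^{2-n}$. For $n=2$, in coordinates with $e=(1,0)$, it is a multiple of
${\rm Re}\,(x_1+\sqrt{-1}\,x_2)^t$.

\begin{proof}[Proof of Theorem \ref{const}]
Put $e=(1,0,\ldots,0)$ and $\rho^2=x_2^2+\cdots+x_n^2$. Given
$f\in\ha_t(\R^n)$, let $F$ be its average over all orthogonal transformations
of $x_2,\ldots,x_n$. Then $F$ is harmonic. Terms of odd degree in
$x_2,\ldots,x_n$ average to zero, so $F=\sum_k a_kx_1^{t-2k}\rho^{2k}$. The
equation $\triangle F=0$ reads
\[
2k(2k+n-3)\,a_k=-(t-2k+2)(t-2k+1)\,a_{k-1}\qquad(1\le k\le t/2),
\]
so $F$ is determined by $a_0=f(e)$. Since $Z_e$ is its own average, it follows
that $F=f(e)Z_e/Q(1)$.

Now $y\mapsto f(r,\sqrt{1-r^2}\,y)$ has degree at most $t$. Its mean on $X$
therefore equals its mean on $S^{n-2}$, which is the value of $F$ at any point
of $X'$. Hence
\[
\frac1{|X'|}\sum_{x\in X'}f(x)=\frac{f(e)\,Q(r)}{Q(1)}=0. \qedhere
\]
\end{proof}

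\begin{proof}[Proof of Theorem \ref{linear}]
For each $e\in X$,
\[
0=\sum_{x\in X}Z_e(x)=Q(1)+\sum_{x\in X\setminus\{e\}}Q(\la e,x\ra)
\ge Q(1)-(|X|-1)\,c_{n,t}.
\]
As $Q(1)>0$, this gives $c_{n,t}>0$ and \eqref{fis}. Equality means that
$Q(\la e,x\ra)=-c_{n,t}$ for all $x\in X\setminus\{e\}$, and $e\in X$ was
arbitrary.
\end{proof}

\begin{remark}\label{credit}
The uniqueness of the axially symmetric harmonic polynomial is classical, and
the resulting mean value formula is a form of the Funk--Hecke theorem (see
\cite{M}). Summing around one point instead of over pairs is a familiar
variant of Delsarte's method (see, for example, \cite{FL}). Our observation is
only that nothing more is needed.
\end{remark}

\section{The case $n=3$, $t=4$ by hand}\label{comp}
We use two old devices. The rank of the Gram matrix of the quadratic monomials
bounds the number of points from below; this is Sylvester's catalecticant
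bound (see \cite{R}). In the case of equality a square orthogonal matrix
appears, as in the theory of tight spherical designs \cite{DGS}.

\begin{proof}[Proof of Theorem \ref{unique}]
A regular pentagon is a spherical $4$-design on $S^1$, so $X_0^\pm$ are
harmonic index $4$-designs by Theorem \ref{const}. Replacing points by their
antipodes does not change the sum of an even function.

Let $X\subset S^2$ be any harmonic index $4$-design. Write
$[f]=\sum_{x\in X}f(x)$, and give the space $\R^X$ of functions on $X$ the
inner product $[fg]$. Throughout, $\{i,j,k\}=\{1,2,3\}$ and
\[
u_k=x_k^2,\qquad v_k=x_ix_j,\qquad \tau_k=[v_k^2]=[u_iu_j].
\]
Let $U\subset\R^X$ be the span of $u_1,u_2,u_3$. It contains $u_1+u_2+u_3=1$.
We choose orthonormal coordinates that diagonalize $\sum_{x\in X}xx^{T}$, so
that $[v_k]=0$ for all $k$.

\medskip\noindent\textit{Step 1: the lower bound.}
The quartics $v_k(u_i-3u_k)$ are harmonic, so $[v_ku_i]=[v_ku_j]=3[v_ku_k]$.
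Also $[v_ku_i]+[v_ku_j]+[v_ku_k]=[v_k]=0$, so all three terms vanish. Since
$v_iv_j=v_ku_k$, the functions $v_1,v_2,v_3$ are orthogonal to each other and
to $U$. The quartic $u_i^2-6u_iu_j+u_j^2$ is harmonic too, so
\begin{equation}\label{six}
[u_i^2]+[u_j^2]=6\tau_k .
\end{equation}
If $\tau_k=0$, then $u_i=u_j=0$ on $X$. Then $\tau_i=0$, and so $u_k=0$ on $X$
as well, which is absurd. Thus each $v_k$ is nonzero, and $|X|\ge3+\dim U$.

If $\dim U=1$, the $u_k$ are positive constants. By \eqref{six}, each of
$u_1/u_2$, $u_2/u_3$, $u_3/u_1$ is then $(3+2\sqrt2)^{\pm1}$, and their
product cannot be $1$. Hence $\dim U\ge2$ and $|X|\ge5$. This proves
$A(3,4)=5$.

\medskip\noindent\textit{Step 2: an orthogonal matrix.}
From now on $|X|=5$, so $\dim U=2$. Summing \eqref{six} gives
$\sum[u_k^2]=3\sum\tau_k$, and so $5=[(u_1+u_2+u_3)^2]=5\sum\tau_k$. Therefore
\begin{equation}\label{mom}
\sum_k\tau_k=1,\qquad [u_k^2]=3-6\tau_k,\qquad
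[u_k]=[u_k^2]+\tau_i+\tau_j=4-7\tau_k .
\end{equation}
Take $w\in U$ with $[w]=0$ and $[w^2]=1$. Then
\begin{equation}\label{munu}
u_k=\mu_k+\nu_kw,\qquad\text{where}\quad
\mu_k=\frac{4-7\tau_k}{5},\quad \nu_k^2=3-6\tau_k-5\mu_k^2 .
\end{equation}
The five functions $1/\sqrt5$, $w$, $v_k/\sqrt{\tau_k}$ are the columns of a
$5\times5$ orthogonal matrix. Its rows have length $1$, so every value $s$ of
$w$ satisfies
\begin{equation}\label{row}
\frac15+s^2+\sum_k\frac{(\mu_i+\nu_is)(\mu_j+\nu_js)}{\tau_k}=1 .
\end{equation}

\medskip\noindent\textit{Step 3: $w$ takes at least three values.}
Otherwise $w$ has exactly two level sets $B$ and $C$, say with $|C|$ odd, and
$U$ is spanned by their indicator functions. On $C$, each $v_k$ has constant
absolute value and sum zero, so it vanishes there. Thus $v_1,v_2,v_3$ and the
indicator function of $B$ are four nonzero orthogonal functions supported on
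$B$. Hence $|B|=4$, and $C$ is one point on a coordinate axis, say the third.
If $\beta_k>0$ is the value of $u_k$ on $B$, then \eqref{six} becomes
\[
\beta_1^2+\beta_2^2=6\beta_1\beta_2,\qquad
\beta_i^2-6\beta_3\beta_i+\beta_3^2+\tfrac14=0\quad(i=1,2).
\]
The first equation gives $\beta_1\ne\beta_2$, so these are the two roots of
$s^2-6\beta_3s+\beta_3^2+\frac14$. Then $1-\beta_3=\beta_1+\beta_2=6\beta_3$,
so $\beta_3=1/7$. But now the discriminant $32\beta_3^2-1$ is negative, a
contradiction.

\medskip\noindent\textit{Step 4: a line and a parabola.}
Equation \eqref{row} has degree at most two, so by Step 3 it holds for all
$s$. At $s=0$ it says $\sum_k(4-7\tau_i)(4-7\tau_j)/\tau_k=20$. Put
$p=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1$ and $q=\tau_1\tau_2\tau_3$. Since
$(4-7\tau_i)(4-7\tau_j)=-12+28\tau_k+49\tau_i\tau_j$, multiplication by $q$
gives $-12p+84q+49(p^2-2q)=20q$, that is,
\begin{equation}\label{parabola}
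34q=49p^2-12p .
\end{equation}
The Gram determinant of $u_1,u_2,u_3$ vanishes because $\dim U=2$. By
\eqref{mom} it equals
\begin{multline*}
\prod_k(3-6\tau_k)+2q-\sum_k(3-6\tau_k)\tau_k^2\\
=27(-1+4p-8q)+2q-3(1-2p)+6(1-3p+3q),
\end{multline*}
and hence
\begin{equation}\label{line}
49q=24p-6 .
\end{equation}
The line \eqref{line} meets the parabola \eqref{parabola} at most twice. The
$\tau_k$ are the roots of $s^3-s^2+ps-q$, so there are at most two
possibilities for the unordered triple $\tau_1,\tau_2,\tau_3$.

The two pentagons already provide two. Indeed, they satisfy $[v_k]=0$ and have
$\mu_1=r_\pm^2$, $\mu_2=\mu_3=(1-r_\pm^2)/2$, and these two unordered triples
differ. So, after permuting the coordinates, $X$ has the same $\tau_1$ as one
of the pentagons. By \eqref{munu}, $\tau_1$ determines $\mu_1$ and $\nu_1^2$,
and the pentagons have $\nu_1=0$. Therefore $x_1^2=r^2$ on $X$, where $r=r_+$
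or $r=r_-$.

\medskip\noindent\textit{Step 5: the pentagon is regular.}
Even functions span $\R^X$, so $X$ contains no antipodal pair. Passing to
antipodes where necessary, we obtain five distinct points with $x_1=r$. Put
$\zeta=x_2+\sqrt{-1}\,x_3$. We have $[x_1\zeta]=0$ by the choice of
coordinates, and the quartics $(6x_1^2-|\zeta|^2)\zeta^2$, $x_1\zeta^3$,
$\zeta^4$ are harmonic. Since $r\ne0$ and $7r^2\ne1$, we get
$[\zeta]=[\zeta^2]=[\zeta^3]=[\zeta^4]=0$. By Newton's identities, the five
values of $\zeta$ are the fifth roots of one complex number. So they form a
regular pentagon.
\end{proof}

\section{Nonexistence of tight harmonic index designs}\label{tight}
Let $n\ge3$, and let $\sigma$ be the invariant probability measure on
$S^{n-2}$. In this section only, we use the following standard facts (see
\cite[Chapters 6 and 9]{AAR}).
\begin{enumerate}
\item[(a)] $(1-s^2)Q''-(n-1)sQ'+\lambda Q=0$, where $\lambda=t(t+n-2)$.
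\item[(b)] For $0\le j\le t$ and $h\in\ha_j(\R^{n-1})$, the function
$Q^{(j)}(x_1)\,h(x_2,\ldots,x_n)$ agrees on $S^{n-1}$ with an element of
$\ha_t(\R^n)$.
\item[(c)] On $S^{n-2}$, the polynomials of degree at most $t$ form the
orthogonal sum of the spaces $\ha_j(\R^{n-1})$, $0\le j\le t$. In particular,
for $y_0\in S^{n-2}$, the $Q_{n-1,j}$ are the orthogonal polynomials for the
distribution of $\la y_0,y\ra$ under $\sigma$.
\end{enumerate}
The idea is to run the construction of Theorem \ref{const} backwards, in the
manner of the derived designs of \cite{DGS}. The set $Y$ below also occurs in
\cite{BOT}, following Musin \cite{Mu}, as a two-distance set. We use in
addition the design property that it inherits from (b). The functions in (b)
also underlie the bound of \cite{OY}.

\begin{proof}[Proof of Theorem \ref{notight}]
Let $\alpha$ be the largest root of $Q'$. By Rolle's theorem, $0<\alpha<1$,
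$Q(\alpha)<0$, and $Q^{(j)}(\alpha)\ne0$ for $2\le j\le t$. We locate the
minimum of $Q$ by Sonine's argument \cite[Chapter VII]{Sz}. By (a), the
function $Q^2+(1-s^2)(Q')^2/\lambda$ has derivative $2(n-2)s(Q')^2/\lambda$,
so it increases strictly on $[0,1]$. Thus $|Q(s)|<|Q(\alpha)|$ for
$0\le s<\alpha$. Since $Q$ is even and increases on $[\alpha,1]$, its minimum
on $[-1,1]$ is attained only at $\pm\alpha$.

Suppose that $X$ is tight. Then $I(X)\subset\{\pm\alpha\}$ by Theorem
\ref{linear}. After a rotation, and after passing to antipodes where
necessary, we have
\[
X=\{(1,0,\ldots,0)\}\cup
\bigl\{\bigl(\alpha,\sqrt{1-\alpha^2}\,y\bigr)\bigm| y\in Y\bigr\},
\]
where $Y\subset S^{n-2}$ is nonempty and $I(Y)\subset\{a,b\}$ for some $a,b$.
For $2\le j\le t$, the function in (b) vanishes at $(1,0,\ldots,0)$, and
summing it over $X$ shows that $h$ has sum zero on $Y$. Let $z$ be $n-1$ times
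the centroid of $Y$. Then
\begin{equation}\label{derived}
\frac1{|Y|}\sum_{y\in Y}g(y)=\int g(y)\,(1+\la z,y\ra)\,d\sigma(y)
\qquad(\deg g\le t).
\end{equation}
Indeed, by (c) it suffices to take $g\in\ha_j(\R^{n-1})$. The case $j=0$ is
clear, the case $j=1$ holds by the choice of $z$, and both sides vanish for
$j\ge2$.

Let $t=4$. If a quadratic form vanishes on $Y$, then \eqref{derived} applied
to its square, which is an even function, shows that the form is zero. Hence
$|Y|\ge n(n-1)/2$. On the other hand, $Q$ is a positive multiple of
$(n+2)(n+4)s^4-6(n+2)s^2+3$, which has value $n^2-1$ at $s=1$ and minimum
$-6(n+1)/(n+4)$. So $|Y|=Q(1)/c_{n,4}=(n-1)(n+4)/6$. This forces $n\le2$, a
contradiction.

Let $t\ge6$. Fix $y_0\in Y$, and put $s=\la y_0,y\ra$ and
$R(s)=(s-1)(s-a)(s-b)$, so that $R(s)$ vanishes on $Y$. For every polynomial
$P$ of degree at most $3$, \eqref{derived} gives
\[
\int P(s)\,R(s)\,(1+\la z,y_0\ra s)\,d\sigma(y)=0,
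\]
because the component of $z$ orthogonal to $y_0$ contributes nothing, by
symmetry. The polynomial $R(s)(1+\la z,y_0\ra s)$ is nonzero and has degree at
most $4$, so by (c) it is a nonzero multiple of $Q_{n-1,4}$. But it vanishes
at $s=1$, whereas $Q_{n-1,4}(1)>0$. This is again a contradiction.
\end{proof}

\end{document}
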